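\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ka}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\gf}{\mathfrak g}
\newcommand{\ab}{\mathfrak u}
\newcommand{\Ca}{\mathcal C}
\newcommand{\e}{\mathbf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Singular value decomposition of a finite Hilbert transform on several intervals: a proof by zero counting and quasimodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertola, Katsevich and Tovbis found the asymptotics of the singular values and singular functions of a finite Hilbert transform acting between two systems of intervals. Their proof is a steepest descent analysis of a matrix Riemann--Hilbert problem. We give a short proof. The main formula, for the singular values, follows from counting the zeroes of a Cauchy transform and applying Harnack's inequality. The finer results, stated in terms of Theta functions, follow because the leading order term is a quasimode of a self-adjoint operator. No Fredholm determinant, local parametrix or small norm theorem is used. We also improve the error in the logarithms of the singular values from $O(n^{-1/2})$ to $O(n^{-1})$, and correct one constant in the argument of the Theta function.
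\end{abstract}

\section{Introduction}

Let $g\ge2$ and let $a_1<\dots<a_{2g+2}$ be real numbers. We call the segments $\gamma_j=[a_{2j-1},a_{2j}]$ \emph{bands}, and put
\[
I_e=\gamma_1\cup\gamma_{g+1},\quad I_i=\gamma_2\cup\dots\cup\gamma_g,\quad I=I_e\cup I_i,\quad w(x)=\sqrt{(a_{2g+2}-x)(x-a_1)}.
\]
The finite Hilbert transform from $L^2(I_i,1/w)$ to $L^2(I_e,1/w)$ and its adjoint $\mathcal H_e^{-1}$ have the singular system
\begin{equation}\label{svd}
\begin{aligned}
-\frac{w(y)}\pi\int_{I_e}\frac{h_n(x)\,dx}{w(x)(x-y)}&=2\la_nf_n(y),&&y\in I_i,\\
\frac1\pi\int_{I_i}\frac{f_n(y)\,dy}{y-x}&=2\la_nh_n(x),&&x\in I_e.
\end{aligned}
\end{equation}
Here $\la_0\ge\la_1\ge\dots>0$, and $f_n,h_n$ are real and of unit norm. We write $\ka_n=-\ln\la_n$. The problem is to describe $\la_n$, $f_n$ and $h_n$ for large $n$.

The answer involves the Riemann surface $\mathcal R$ of $R(z)=\prod_j(z-a_j)^{1/2}$. Its first sheet is $\Omega=\bar\C\setminus I$, with $R\sim z^{g+1}$ at infinity. The \emph{gaps} are
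\[
c_k=[a_{2k},a_{2k+1}]\ \ (1\le k<g),\qquad c_0=[a_{2g},a_{2g+1}],\qquad c_g=\bar\R\setminus(a_1,a_{2g+2}).
\]
The cycle $A_k$ lies over $c_k$. On the first sheet it runs to the right if $k<g$ and to the left if $k=g$. The cycle $B_k$ is a clockwise loop in $\Omega$ around $[a_{2k+1},a_{2g}]$ if $k<g$, and around $\gamma_{g+1}$ if $k=g$. Let $\vec\omega=(\omega_1,\dots,\omega_g)$ be the holomorphic differentials with $\oint_{A_j}\vec\omega=\e_j$, the $j$-th standard basis vector. The period matrix $\tau$ has columns $\tau_j=\oint_{B_j}\vec\omega$. It is symmetric and purely imaginary, and $\Im\tau$ is positive definite.

The main result of Bertola, Katsevich and Tovbis \cite[Corollary 3.8, Theorem 7.13]{BKT} is the following.

\begin{theorem}\label{main}
The singular values $2\la_n$ are simple, and
\[
\la_n=e^{-n\pi i/\tau_{11}+O(1)},\qquad n\to\infty.
\]
\end{theorem}

They also determine the $O(1)$ term and the singular functions. To state this, let $\Omega_0=\bar\C\setminus[a_1,a_{2g+2}]$ and $J=\{1\}\cup\{5,7,\dots,2g-1\}$. On $\Omega_0$ define
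\[
\ab(z)=\int_{a_1}^z\vec\omega,\qquad \gf=\tfrac12-2\ab_1,\qquad
r(z)=\biggl(\frac{\prod_{j\in J}(z-a_j)}{\prod_{j\notin J}(z-a_j)}\biggr)^{1/4}\sim\frac1z .
\]
Let $G$ be the Green function of $\Omega$ with pole at infinity. Let $d$ be the analytic function on $\Omega_0$ that is real on $c_g$ and has $\Re d=\frac12(G-\ln|w|)$. Thus $d_++d_-=-\ln w$ on $I$, where $\pm$ denotes boundary values from above and below. With $\Theta$ the Riemann Theta function of $\tau$, put
\begin{equation}\label{W}
W(\ka)=\frac{\ka}{i\pi}\tau_1+\ab(\infty)+\frac{\e_1}2+\frac{\e_g}4,\qquad W_0=\frac{\tau_1-\e_1-\e_g}2 .
\end{equation}
For a real zero $\ka$ of $\Theta(W(\ka)-W_0)$ put
\begin{equation}\label{Ups}
\Upsilon(z;\ka)=\mathcal N\,r(z)\,\frac{\Theta(\ab(z)\mp\ab(\infty)+W(\ka)-W_0)}{\Theta(\ab(z)\mp\ab(\infty)-W_0)},
\end{equation}
with either sign for which the numerator is not identically zero. Let $\widehat\Upsilon$ be the same expression with $-\ab(z)$ in place of $\ab(z)$. The constant $\mathcal N$ is fixed, up to sign, by $\oint_{B_1}\Upsilon\widehat\Upsilon\,dz=i$. Lemma \ref{model} shows that these definitions make sense.

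\begin{theorem}\label{fine}
The real zeroes of $\Theta(W(\ka)-W_0)$ can be numbered as an increasing sequence $(\tilde\ka_n)_{n\in\Z}$, with $\inf_n(\tilde\ka_{n+1}-\tilde\ka_n)>0$, so that the following hold as $n\to\infty$.

\smallskip\noindent{\bf(1)} $\ka_n=\tilde\ka_n+O(n^{-1})$.

\smallskip\noindent{\bf(2)} Let $\theta_n=\Im(\tilde\ka_n\gf_++d_+)$. For a suitable choice of the common sign of $f_n$ and $h_n$,
\begin{align*}
f_n(x)&=2\sqrt{w(x)}\,\Im\bigl[\Upsilon_+(x;\tilde\ka_n)e^{-i\theta_n(x)}\bigr]+O(n^{-1}),\qquad x\in I_i,\\
h_n(x)&=2\sqrt{w(x)}\,\Re\bigl[\Upsilon_+(x;\tilde\ka_n)e^{-i\theta_n(x)}\bigr]+O(n^{-1}),\qquad x\in I_e,
\end{align*}
uniformly on compact subsets of the interior of $I$.
\end{theorem}

Part (1) is \cite[Theorems 5.3 and 6.1]{BKT}, where the error is $O(n^{-1/2})$. Part (2) is \cite[Corollary 7.24]{BKT}. The constant term of $W$ differs from the one printed there; see Remark \ref{const}.

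Our proofs rest on two observations.
\begin{itemize}
\item The Cauchy transform of $h_n/w$ has about $n$ zeroes inside $B_1$ and none near $B_1$. Along $B_1$, the logarithm of its modulus is $-\ka_n$ times a fixed harmonic function, up to a bounded error. Comparing fluxes gives Theorem \ref{main}.
\item The leading terms in Theorem \ref{fine} satisfy \eqref{svd} with a small \emph{relative} error, even near the endpoints. Since the problem is self-adjoint, they are close to true singular functions. Theorem \ref{main} shows that none is missed.
\end{itemize}

Section \ref{s2} reviews earlier work. Sections \ref{s3} and \ref{s4} contain the whole proof of Theorem \ref{main}. For Theorem \ref{fine}, we solve a scalar model problem in Section \ref{s5}, estimate the error in Section \ref{s6}, and conclude in Section \ref{s7}. Appendix \ref{app} states the classical facts about Theta functions that we use. Throughout, $c$ and $C$ are positive constants independent of $n$ and $\ka$, and $\delta(z)=\min_j|z-a_j|$.

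\section{Motivation and earlier work}\label{s2}

In the interior problem of tomography one knows the Hilbert transform of a function on only part of its support. If the function itself is known on $I_i$, the missing data on $I_e$ are found by inverting $\mathcal H_e^{-1}$. The decay of $\la_n$ measures the instability of this step \cite{BKT,BKT2}.

For two intervals there is a commuting differential operator, and the asymptotics follow from it \cite{Kat,KT}. For several intervals the only proof we know is that of \cite{BKT}. Lower bounds for truncated Hilbert transforms are studied in \cite{APS,Rul}. Upper bounds for singular values of Cauchy kernels in terms of Zolotarev numbers are given in \cite{BT,Webb}. Related problems in approximation theory are the $n$-widths of Hardy classes \cite{FM} and the rational approximation of Markov functions \cite{BSW}.

Several of our ingredients are borrowed. Lemma \ref{zeros} is a version of the oscillation theory of Sturm and Kellogg \cite{Kel,Pin}, which \cite{BKT} invokes for simplicity of the spectrum. Correcting the periods of a multivalued function at a bounded cost, as in Lemma \ref{growth}, is a device familiar from Widom's work \cite{Wid}. The functions $\gf,d,r$, the model problem and its Theta function solution come from \cite{BKT}. So does the description of the real Theta divisor as a graph, which builds on \cite[Chapter VI]{Fay}. We prove everything we need about them, and no result of \cite{BKT} is assumed.

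\section{The integral operator $K$ and the zeroes of singular functions}\label{s3}

Let $\chi_i,\chi_e$ be the indicator functions of $I_i,I_e$, and let
\[
\Ca v(z)=\frac1{2\pi}\int_I\frac{v(x)\,dx}{x-z},\qquad\text{so that}\quad(\Ca v)_+-(\Ca v)_-=iv.
\]
On $L^2(I,1/w)$ define $K\phi=\Ca(\phi\chi_i)$ on $I_e$ and $K\phi=-w\,\Ca(\phi\chi_e/w)$ on $I_i$. The kernel of $K$ with respect to the finite measure $dx/w$ is bounded and symmetric, so $K$ is compact and self-adjoint. It is injective, because a Cauchy transform that vanishes on an interval off the support vanishes identically. Hence the functions $\phi_n^\pm=f_n\chi_i\pm h_n\chi_e$ form an orthogonal basis, with $K\phi_n^\pm=\pm\la_n\phi_n^\pm$ and $\|\phi_n^\pm\|^2=2$.

Put $F_n=\Ca(f_n\chi_i)$ and $H_n=-\Ca(h_n\chi_e/w)$. Then \eqref{svd} reads
\begin{equation}\label{FH}
F_n=\la_nh_n\ \text{ on }I_e,\qquad H_n=\la_nf_n/w\ \text{ on }I_i.
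\end{equation}
In particular $f_n$ and $h_n$ are analytic on the closed bands. So $F_n$ and $H_n$ are continuous up to each side of the open bands, and are $O(\delta^{-1/2})$ at the endpoints.

Fix a point $z_*\in(a_2,a_3)$.

\begin{lemma}\label{zeros}
The $\la_n$ are simple. Every zero of $H_n$ outside $(-\infty,z_*]\cup[a_{2g+1},\infty]$ lies in $[a_3,a_{2g}]$. Let $m(n)$ be the number of these zeroes, with multiplicity. Then for each $n$ there are indices $n'\le n\le n''$ with $m(n'')\le n\le m(n')$.
\end{lemma}

\begin{proof}
The map $\zeta=1/(z-z_*)$ takes $\bar\R\setminus(a_2,a_{2g+1})$ and $[a_3,a_{2g}]$ to disjoint compact intervals $\Lambda_e$ and $\Lambda_i$. Transport to them the measures and functions
\[
d\mu=\frac{\chi_e\,dx}{(x-z_*)^2w},\quad p_n=(x-z_*)h_n,\qquad d\nu=\frac{\chi_iw\,dy}{(y-z_*)^2},\quad q_n=\frac{(y-z_*)f_n}{w}.
\]
Then \eqref{svd} becomes $Tp_n=2\pi\la_nq_n$, $T^*q_n=2\pi\la_np_n$, where
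\[
Tv(\zeta)=\int\frac{v(\xi)\,d\mu(\xi)}{\xi-\zeta},\qquad T^*v(\zeta)=\int\frac{v(\eta)\,d\nu(\eta)}{\zeta-\eta}.
\]
Moreover $2\pi H_n(z)=\zeta\,Tp_n(\zeta)$.

For a real $v\ne0$ in $L^2(\mu)$ or $L^2(\nu)$, let $S(v)$ be the least degree of a real polynomial $P\ne0$ with $Pv\ge0$ almost everywhere. For $v\in L^2(\mu)$ we claim that
\begin{equation}\label{var}
S(Tv)\le\#\{\text{zeroes of $Tv$ in }\Lambda_i\}\le\#\{\text{zeroes of $Tv$ in }\C\setminus\Lambda_e\}\le S(v).
\end{equation}
Only the last inequality needs proof. If it fails, the zeroes of $Tv$ give a real polynomial $Q$ with $\deg Q>\deg P=S(v)$. Expanding $P/Q$ in partial fractions shows that $\int(Pv/Q)\,d\mu=0$. This is impossible, since $Q$ has constant sign on $\Lambda_e$. The same inequalities hold for $T^*$.

It follows that $S(q_n)\le S(p_n)\le S(q_n)$, so for $v=p_n$ all terms of \eqref{var} are equal, and likewise for $T^*$ and $q_n$. This locates the zeroes of $H_n$. It also shows that $m(n)$ equals both $S(p_n)$ and the number of zeroes of $p_n$ in $\Lambda_e$. If $\la_n$ were multiple, we could choose $p_n$ so that $Tp_n$ vanishes at a given real point outside $\Lambda_e\cup\Lambda_i$. Hence $\la_n$ is simple.

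Take a real polynomial $v\neq0$ of degree at most $n$ orthogonal to $p_0,\dots,p_{n-1}$. By \eqref{var}, $S((T^*T)^jv)\le n$ for all $j$. After normalization these functions converge in $L^2(\mu)$ to some $p_{n''}$ with $n''\ge n$. Passing to a limit of the normalized polynomials $P$ gives $m(n'')\le n$.

Next take a real $v\ne0$ in the span of $p_0,\dots,p_n$ such that $Tv$ vanishes at $n$ given points of $\Lambda_i$. By \eqref{var}, $n\le S(v)\le S((T^*T)^{-j}v)$, so $(T^*T)^{-j}v$ has at least $n$ zeroes in $\Lambda_e$. After normalization these functions converge, uniformly in a complex neighborhood of $\Lambda_e$, to some $p_{n'}$ with $n'\le n$. Hurwitz's theorem gives $m(n')\ge n$.
\end{proof}

\section{Asymptotics of the singular values}\label{s4}

The differentials $\omega_k$ are real on the gaps and imaginary on the bands. So $2\Re\ab_k$ is harmonic in $\Omega$, and by the normalization of $\omega_k$ it equals $1$ on the bands inside $B_k$ and $0$ on the others. In particular
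\[
U=\Re\gf+\tfrac12=1-2\Re\ab_1
\]
equals $1$ on $I_e$ and $0$ on $I_i$. Its outward flux through $B_1$ is $2|\tau_{11}|$. We write $\ell=\pi/|\tau_{11}|=i\pi/\tau_{11}$.

\begin{lemma}\label{growth}
For all $n$ and all $z\in\C\setminus I$,
\[
|F_n(z)|e^{\ka_nU(z)}+|H_n(z)|e^{\ka_n(1-U(z))}\le C/\operatorname{dist}(z,I).
\]
\end{lemma}

\begin{proof}
The vectors $b\in\R^g$ with $\tau b\in2\pi i\Z^g$ form a lattice. Choose one within distance $C$ of $-2\ka_n\e_1$. Then $M=\exp(\ka_n+b\cdot\ab)$ is single-valued in $\Omega$, and $\ln|M|=\ka_nU+O(1)$.

The functions $F_nM$ and $e^{\ka_n}H_n/M$ vanish at infinity, so they are the Cauchy integrals of their jumps. By \eqref{FH}, up to bounded factors their boundary values are $h_n$ and $H_{n\pm}$ on $I_e$, and $F_{n\pm}$ and $f_n/w$ on $I_i$. The functions $f_n$ and $h_n/w$ are bounded in $L^{5/4}(dx)$ by H\"older's inequality. By M.~Riesz's theorem on the Hilbert transform, so are $F_{n\pm}$ and $H_{n\pm}$. Thus the jumps are bounded in $L^1(dx)$, and the estimate follows.
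\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take for $B_1$ a circle that meets $\R$ in $(z_*,a_3)$ and in $(a_{2g},a_{2g+1})$. By Lemmas \ref{zeros} and \ref{growth}, the function
\[
V=\ln|H_n|+\ka_n(1-U)
\]
is harmonic and at most $C$ in a fixed annulus around $B_1$. Shrinking $B_1$ to $I_i$ and using \eqref{FH}, we get
\[
\oint_{B_1}F_nH_n\,dz=i\la_n\int_{I_i}\frac{f_n^2}{w}\,dy=i\la_n.
\]
With the bound for $F_n$ in Lemma \ref{growth}, this gives $1\le C\max_{B_1}e^V$. Harnack's inequality, applied to $C-V$, now shows that $V$ is bounded near $B_1$, uniformly in $n$. Hence so is $\nabla V$.

The outward flux of $V$ through $B_1$ is $2\pi m(n)-2|\tau_{11}|\ka_n$, by the argument principle. Therefore $\ka_n=\ell\,m(n)+O(1)$ for all $n$. With $n'$ and $n''$ from Lemma \ref{zeros},
\[
\ell n-C\le\ka_{n'}\le\ka_n\le\ka_{n''}\le\ell n+C.\qedhere
\]
\end{proof}

\section{Solvability of the model problem}\label{s5}

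For real $\ka$ let $\Phi=e^{\ka\gf+d}$, so that
\begin{equation}\label{modPhi}
|\Phi|=e^{\ka(U-1/2)+G/2}\,|w|^{-1/2}.
\end{equation}
Let $s=1$ on $I_i$ and $s=-1$ on $I_e$.

\begin{problem}\label{prob}
Find $\alpha,\beta$, analytic in $\Omega_0$ and zero at infinity, such that $\alpha/\Phi$ and $\beta\Phi$ extend analytically to $\Omega$, the functions $\alpha,\beta$ are continuous up to each side of the open bands and are $O(\delta^{-1/4})$ at the endpoints, and
\[
\alpha_\pm=\pm is\,\beta_\mp\quad\text{on }I.
\]
\end{problem}

A solution is \emph{real} if it is fixed by the involution $(\alpha(z),\beta(z))\mapsto(\overline{\alpha(\bar z)},\overline{\beta(\bar z)})$. This involution preserves the solution space, which is therefore spanned by real solutions.

The divisor $D_0=\sum_{j\in J}a_j$ has one point on each of $A_2,\dots,A_g$. For any other such divisor $D$, integration along these cycles gives a real value of $\ab(D)-\ab(D_0)$. This defines a smooth map
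\[
X:A_2\times\dots\times A_g\to\R^g/\Z^g.
\]
The exchange of sheets, $p\mapsto\hat p$, takes $X$ to $-X$.

\begin{lemma}\label{model}
For real $\ka$ the following are equivalent:

\smallskip\noindent{\bf(a)} Problem \ref{prob} has a nonzero solution;

\noindent{\bf(b)} $\Theta(W(\ka)-W_0)=0$;

\noindent{\bf(c)} $W(\ka)$ lies in the image of $X$.

\smallskip\noindent In this case $(\Upsilon,\widehat\Upsilon)$ is well defined up to sign and is a real solution. It satisfies
\begin{equation}\label{size}
\int_{I_i}|\Upsilon_+|^2dx=\int_{I_e}|\Upsilon_+|^2dx=\tfrac12,\qquad|\Upsilon|+|\widehat\Upsilon|\le C\delta^{-1/4}\ \text{ on bounded sets}.
\end{equation}
\end{lemma}

\begin{proof}
Write $[\,\cdot\,]$ for the vector of increments along $B_1,\dots,B_g$. Up to a constant, $G$ is the integral of $\ln|z-x|$ against the harmonic measure at infinity. The bands inside $B_k$ have harmonic measure $2\ab_k(\infty)$. Of the two zeroes of $w$, only $a_{2g+2}$ is enclosed, and only by $B_g$. Hence
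\[
[\gf]=-2\tau_1,\qquad[d]=-2\pi i\,\ab(\infty)+\tfrac{\pi i}2\e_g,\qquad[\ln r]=\pi i(\e_1+\e_g),
\]
and therefore
\begin{equation}\label{incr}
[\ln(\Phi/r)]=-2\pi i\,W(\ka).
\end{equation}

Given a solution, put $\varphi=\alpha/r$ on the first sheet and $\varphi=\beta/r$ on the second. Since $r_+=is\,r_-$ on $I$, the jump condition says that $\varphi$ is continuous across the bands. Across the cycle over each gap it jumps by a constant factor. So $\varphi$ continues to a multiplicative meromorphic function on $\mathcal R$. Its multipliers are $1$ along $A_k$ and, by \eqref{incr}, $e^{-2\pi iW_k}$ along $B_k$. The conditions at the endpoints and at infinity say that its divisor is $D-D_0$ with $D\ge0$.

These steps can be reversed, because the $B_k$ generate the homology of $\Omega$, the exchange of sheets inverts the multipliers, and $r^2$ is single-valued in $\Omega$. By Abel's theorem, (a) thus holds if and only if
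\begin{equation}\label{abel}
\ab(D)-\ab(D_0)\equiv-W(\ka)
\end{equation}
for some $D\ge0$ of degree $g-1$. By Riemann's theorem and \eqref{W0}, this is equivalent to (b). In particular (c) implies (a).

Now let $(\alpha,\beta)\ne0$ be a real solution. Then $\alpha\beta$ is analytic in $\Omega$, and $(\alpha\beta)_\pm=\pm is|\alpha_+|^2$. So $P=R\alpha\beta$ is a real polynomial of degree at most $g-1$, and
\begin{equation}\label{pos}
\frac{sP}{iR_+}=|\alpha_+|^2=|\beta_+|^2\quad\text{on }I.
\end{equation}
The sign of $iR_+$ alternates from band to band, so $P$ has a root in each of $c_2,\dots,c_{g-1}$. Dividing these roots out leaves a polynomial of degree at most one that does not change sign on $I$. The last root is therefore in $c_g$, where a drop in degree counts as a root at infinity. Since $\varphi(p)\varphi(\hat p)=P/\prod_{j\in J}(z-a_j)$, the divisor $D$ has one point on each of $A_2,\dots,A_g$. Together with \eqref{abel} this proves (c).

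Two independent real solutions would have a real combination that vanishes at a given point of $c_1$, where $P\neq0$. So the solution space is one-dimensional. For at least one of the two points $q$ over infinity, the divisor $q+D$ is nonspecial, and $q+D_0$ always is. For such $q$ the Theta quotient in \eqref{Ups} has divisor $D-D_0$ and the required multipliers. It is thus a multiple of $\varphi$.

By \eqref{pos}, $\oint_{B_1}\alpha\beta\,dz=2i\int_{I_i}|\alpha_+|^2dx$, and by Cauchy's theorem this also equals $2i\int_{I_e}|\alpha_+|^2dx$. Scale $(\alpha,\beta)$ by a real factor so that the value is $i$. Then $(\Upsilon,\widehat\Upsilon)=\pm(\alpha,\beta)$, and the first part of \eqref{size} holds. Also $\int_{I_i}|P/R|\,dx=\frac12$, so the coefficients of $P$ are bounded independently of $\ka$. The function $\ln|\alpha^2R|-(g+1)G$ is subharmonic and bounded above in $\Omega$, with boundary values $\ln|P|\le C$. The maximum principle gives the bound for $\alpha$, and $\beta$ is treated in the same way.
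\end{proof}

\begin{remark}\label{const}\rm
In \cite[Theorem 5.3]{BKT} the constant term of $W$ is printed as $2\ab(\infty)+\e_1/2$. The difference comes from the proof of Proposition 4.3 there, where $\int_I\zeta^m\ln w\,d\zeta/R_+$ is evaluated with the prefactor $i\pi$. Since $\Im\ln w_+=\pm\pi/2$ on the two outer rays, the prefactor should be $i\pi/2$. With this change the calculation of \cite{BKT} gives \eqref{W} modulo $\Z^g$. Theorem \ref{main} is not affected.
\end{remark}

\begin{lemma}\label{spacing}
The real zeroes of $\Theta(W(\ka)-W_0)$ form an increasing sequence $(\tilde\ka_N)_{N\in\Z}$ with $\tilde\ka_{N+1}-\tilde\ka_N\ge c$ and $\tilde\ka_N=\ell N+O(1)$.
\end{lemma}

\begin{proof}
Parametrize each of $A_2,\dots,A_g$ regularly by $\R/\Z$. Then $X$ lifts to a map $\R^{g-1}\to\R^g$ with $X(\sigma+k)=X(\sigma)+(0,k)$ for $k\in\Z^{g-1}$.

Suppose that $b\in\R^g\setminus\{0\}$ is orthogonal to all partial derivatives of $X$ at some point. Then $b\cdot\vec\omega=P\,dz/R$ vanishes somewhere on each of $A_2,\dots,A_g$. So $P$ has one root in each of $c_2,\dots,c_g$ and no other roots. Hence $P/R$ keeps its sign on $c_1$, and $P/(iR_+)$ keeps its sign on $I_i$. It follows that
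\[
b_1=\oint_{A_1}b\cdot\vec\omega\ne0,\qquad b\cdot\tau_1=\oint_{B_1}b\cdot\vec\omega\ne0.
\]

By the first inequality, $(X_2,\dots,X_g)$ is a local diffeomorphism of $\R^{g-1}$. It differs from the identity by a periodic map, so it is proper and hence a diffeomorphism. The image of $X$ is therefore the graph $X_1=\Xi(X_2,\dots,X_g)$ of a smooth periodic function. By Lemma \ref{model}, the zeroes are the points where
\[
\mathfrak n(\ka)=W_1(\ka)-\Xi\bigl(W_2(\ka),\dots,W_g(\ka)\bigr)=\ka/\ell+O(1)
\]
is an integer. The derivative $\mathfrak n'=(1,-\nabla\Xi)\cdot\tau_1/(i\pi)$ is bounded, and by the second inequality it never vanishes. Put $\tilde\ka_N=\mathfrak n^{-1}(N)$.
\end{proof}

\section{Error estimates}\label{s6}

Let $\ka\ge1$ be a zero of $\Theta(W(\ka)-W_0)$. Put $\la=e^{-\ka}$ and $\theta=\Im(\ka\gf_++d_+)$. The proposed approximation is
\[
\psi=2\sqrt w\,\Im\bigl[\Upsilon_+e^{-i\theta}\bigr]\chi_i+2\sqrt w\,\Re\bigl[\Upsilon_+e^{-i\theta}\bigr]\chi_e .
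\]
By \eqref{size}, $|\psi|\le C\sqrt w\,\delta^{-1/4}$. Norms and inner products below are those of $L^2(I,1/w)$.

\begin{lemma}\label{quasi}
We have $\|\psi\|^2=2+O(\ka^{-1})$ and $K\psi=\la(\psi+\rho)$, where
\[
\|\rho\|^2+\int_I|\rho|\,\frac{\delta^{-1/4}}{\sqrt w}\,dx\le\frac C\ka .
\]
Each interior point of $I$ has a complex neighborhood, independent of $\ka$, in which $\rho$ is analytic and $O(\ka^{-1})$.
\end{lemma}

\begin{proof}
The functions $F=\la^{1/2}\Upsilon/\Phi$ and $H=\la^{1/2}\widehat\Upsilon\Phi$ are analytic in $\Omega$ and vanish at infinity. By \eqref{modPhi} and the jump condition of Problem \ref{prob},
\begin{align*}
\text{on }I_i:&\quad F_\pm=\pm i\la^{-1}wH_\mp,&F_+-F_-&=i\psi,&H_++H_-&=\la\psi/w;\\
\text{on }I_e:&\quad F_\pm=\mp i\la wH_\mp,&F_++F_-&=\la\psi,&H_+-H_-&=-i\psi/w.
\end{align*}
Writing $F$ as the Cauchy integral of its jumps gives
\[
\Ca(\psi\chi_i)(z)=F(z)+\frac\la{2\pi}\int_{I_e}\frac{w\,(H_++H_-)}{\zeta-z}\,d\zeta .
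\]
Let $\mathcal L_e$ consist of the upper and lower semicircles whose diameters are the bands of $I_e$, all oriented to the right. Define $\mathcal L_i$ likewise. Take $z$ just above $I_e$. Move the integral of $H_+$ to the upper semicircles and that of $H_-$ to the lower ones. This produces the residue $i\la w(z)H(z)$, which tends to $F_-$ as $z$ approaches $I_e$. Since $F_++F_-=\la\psi$, we get $K\psi=\la(\psi+\rho)$ on $I_e$. The same computation with $H$ applies on $I_i$. The results are
\begin{equation}\label{rho}
\rho(x)=\frac1{2\pi}\int_{\mathcal L_e}\frac{w(\zeta)H(\zeta)}{\zeta-x}\,d\zeta\ \text{ on }I_e,\qquad
\rho(x)=-\frac{w(x)}{2\pi}\int_{\mathcal L_i}\frac{F(\zeta)\,d\zeta}{w(\zeta)(\zeta-x)}\ \text{ on }I_i.
\end{equation}

Hopf's boundary lemma, in the coordinate $\sqrt{z-a_j}$, gives $U\ge c\sqrt\delta$ on $\mathcal L_i$ and $1-U\ge c\sqrt\delta$ on $\mathcal L_e$. By \eqref{modPhi} and \eqref{size},
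\begin{equation}\label{lens}
|w^{-1/2}F|\ \text{ on }\mathcal L_i\quad\text{and}\quad|w^{1/2}H|\ \text{ on }\mathcal L_e\quad\text{are at most}\quad C\delta^{-1/4}e^{-c\ka\sqrt\delta}.
\end{equation}
This already gives the last assertion of the lemma.

For $\zeta$ on the semicircles and $x\in I$ we have $|\zeta-x|\ge c(\delta(\zeta)+\delta(x))$. Also $|w(\zeta)|^2\le w(x)^2+C|\zeta-x|$, so $|w(\zeta)/w(x)|^2\le C|\zeta-x|/\delta(x)$. Near $I_i$ the weight $w$ is comparable to $1$. Thus in both cases of \eqref{rho}, with $\delta=\delta(x)$,
\[
\frac{|\rho(x)|}{\sqrt{w(x)}}\le C\delta^{-1/4}\int_0^\infty\frac{t^{-1/4}e^{-c\ka\sqrt t}}{(t+\delta)^{3/4}}\,dt\le C\ka^{1/2}\min\bigl\{(\ka^2\delta)^{-1/3},\,(\ka^2\delta)^{-1}\bigr\}.
\]
The second step uses $(t+\delta)^{3/4}\ge\max\{t^{2/3}\delta^{1/12},\delta^{3/4}\}$. Integrating in the variable $\ka^2\delta$ gives both bounds on $\rho$.

Finally, $\psi^2/w$ equals $2|\Upsilon_+|^2-2\Re(F_+^2/w)$ on $I_i$ and $2|\Upsilon_+|^2-2\Re(wH_+^2)$ on $I_e$. The first terms contribute $2$ to $\|\psi\|^2$, by \eqref{size}. Moved to the upper semicircles, the integrals of the second terms are $O(\ka^{-1})$ by \eqref{lens}.
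\end{proof}

\section{Location of the singular values and asymptotics of the singular functions}\label{s7}

Let $\psi_N,\rho_N$ be the functions of Section \ref{s6} for $\ka=\tilde\ka_N$, and let $\tilde\la_N=e^{-\tilde\ka_N}$.

\begin{proof}[Proof of Theorem \ref{fine}, part (1)]
Since $K$ is self-adjoint, it has an eigenvalue within $\tilde\la_N\|\rho_N\|/\|\psi_N\|$ of $\tilde\la_N$. So for large $N$ there is an index $n(N)$ with $\ka_{n(N)}=\tilde\ka_N+O(N^{-1/2})$. The $\tilde\ka_N$ are separated, so $n(N)-N$ is eventually nondecreasing. It is bounded by Theorem \ref{main} and Lemma \ref{spacing}, and hence eventually constant. We shift the numbering of the $\tilde\ka_N$ so that $n(N)=N$ for large $N$.

Now let $n$ be large. Every eigenvalue $\sigma\ne\la_n$ of $K$ satisfies $|\sigma-\tilde\la_n|\ge c\max\{|\sigma|,\tilde\la_n\}$. By Lemma \ref{quasi},
\begin{equation}\label{coef}
(\pm\la_k-\tilde\la_n)\langle\psi_n,\phi_k^\pm\rangle=\tilde\la_n\langle\rho_n,\phi_k^\pm\rangle .
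\end{equation}
So the component of $\psi_n$ orthogonal to $\phi_n^+$ has norm at most $C\|\rho_n\|=O(n^{-1/2})$. Since $\|\psi_n\|^2=2+O(n^{-1})$, we can choose the sign of $\phi_n^+$ so that
\begin{equation}\label{L2}
\langle\psi_n,\phi_n^+\rangle=2+O(n^{-1}),\qquad\|\psi_n-\phi_n^+\|=O(n^{-1/2}).
\end{equation}

For large $k$ we have $|\phi_k^\pm|\le|\psi_k|+|\psi_k-\phi_k^+|$. Lemma \ref{quasi} and \eqref{L2} then give
\begin{equation}\label{pair}
|\langle\rho_n,\phi_k^\pm\rangle|\le\frac Cn+\frac C{\sqrt{n(k+1)}}\le\frac Cn\bigl(1+|n-k|\bigr).
\end{equation}
For the finitely many remaining $k$ this holds by the Cauchy--Schwarz inequality. Taking $k=n$ in \eqref{coef} and \eqref{pair} gives $\la_n/\tilde\la_n=1+O(n^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fine}, part (2)]
We must bound $v=\psi_n-\phi_n^+$ pointwise. By \eqref{coef}--\eqref{pair}, its coefficients in the basis $\phi_k^\pm$ satisfy
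\[
|b_k^\pm|\le\frac Cn\bigl(1+|n-k|\bigr)\min\{1,e^{\ka_k-\ka_n}\}.
\]
Put
\[
F_v=\Ca(v\chi_i)=\sum_k(b_k^++b_k^-)F_k,\qquad H_v=-\Ca(v\chi_e/w)=\sum_k(b_k^+-b_k^-)H_k.
\]
Let $x_0$ be an interior point of $I$, and let $\Delta$ be a closed disk around it of small radius $\epsilon$. In $\Delta$ we have $U_*:=\min\{U,1-U\}\ge c|\Im z|$, by Hopf's lemma. By Lemma \ref{growth} and Theorem \ref{main},
\begin{equation}\label{sum}
|F_v|e^{\ka_nU}+|H_v|e^{\ka_n(1-U)}\le\frac C{n|\Im z|}\sum_k\bigl(1+|n-k|\bigr)e^{-\ell|n-k|U_*}\le\frac C{n|\Im z|^3}\quad\text{in }\Delta.
\end{equation}

Suppose that $x_0\in I_i$. Since $Kv=\tilde\la_n(\psi_n+\rho_n)-\la_n\phi_n^+$, on $I_i$ we have
\[
v=\frac{wH_v}{\tilde\la_n}-\rho_n+\Bigl(\frac{\la_n}{\tilde\la_n}-1\Bigr)\frac{wH_n}{\la_n}.
\]
This formula extends $v$ analytically to $\Delta$. By \eqref{sum}, part (1), and Lemmas \ref{growth} and \ref{quasi}, the extension satisfies $|v|\le Cn^{-1}|\Im z|^{-3}e^{\ka_nU}$.

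By reflection there is an analytic function $\mathcal U$ on $\Delta$ with $\Re\mathcal U=\pm U$ for $\pm\Im z\ge0$. Define
\[
Z=e^{\ka_n\mathcal U}F_v\quad(\Im z>0),\qquad Z=e^{\ka_n\mathcal U}(F_v+iv)\quad(\Im z<0).
\]
The two definitions agree on the real axis, so $Z$ is analytic in $\Delta$. Moreover $|Z|\le Cn^{-1}|\Im z|^{-3}$. On $\partial\Delta$ we have $|(z-x_0)^2-\epsilon^2|=2\epsilon|\Im z|$. The maximum principle for $((z-x_0)^2-\epsilon^2)^3Z$ therefore gives $|Z(x_0)|\le C/n$. Hence
\[
|v(x_0)|=2|\Im F_{v+}(x_0)|\le2|Z(x_0)|\le C/n.
\]

For $x_0\in I_e$ we have instead $v=F_v/\tilde\la_n-\rho_n+(\la_n/\tilde\la_n-1)F_n/\la_n$. We repeat the argument with $1-U$ in place of $U$, and with $H_v$, whose jump is $-iv/w$, in place of $F_v$. The radius $\epsilon$ and the constants are uniform for $x_0$ in a compact subset of the interior of $I$.
\end{proof}

\appendix
\section{Facts about Theta functions and divisors}\label{app}

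The following statements are classical; see \cite[Chapters III, VI, VII]{FK}. The sign $\equiv$ means equality modulo $\Z^g+\tau\Z^g$. The Abel map is extended to the second sheet by $\ab(\hat p)=-\ab(p)$.

The function $\Theta(z)=\sum_{m\in\Z^g}\exp(i\pi\,m\cdot\tau m+2\pi i\,m\cdot z)$ is even and $\Z^g$-periodic, and $\Theta(z+\tau_k)=e^{-2\pi iz_k-i\pi\tau_{kk}}\Theta(z)$. It vanishes at the odd half-periods $(m+\tau m')/2$, that is, those with $m\cdot m'$ odd.

\begin{theorem}[Abel]
A divisor $D$ is the divisor of a multiplicative meromorphic function with multipliers $1$ along $A_k$ and $e^{-2\pi iW_k}$ along $B_k$ if and only if $\deg D=0$ and $\ab(D)\equiv-W$.
\end{theorem}

\begin{theorem}[Riemann]
There is a vector $\mathcal K$ with the following properties.

\smallskip\noindent{\bf(1)} $\Theta(e)=0$ if and only if $e\equiv\ab(D)+\mathcal K$ for some $D\ge0$ of degree $g-1$.

\smallskip\noindent{\bf(2)} A divisor $D\ge0$ is the zero divisor of $p\mapsto\Theta(\ab(p)-e)$ if and only if $D$ is nonspecial of degree $g$ and $e\equiv\ab(D)+\mathcal K$.
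\end{theorem}

On $\mathcal R$, a divisor $D\ge0$ of degree $g$ is special exactly when it contains a pair $p+\hat p$.

It remains to identify $W_0$. Integrating along the upper edge of the real axis gives
\[
\ab(a_{2k+1})=\tfrac12(\e_1+\dots+\e_k-\tau_k-\tau_g)\quad(1\le k<g),\qquad\ab(a_{2g+1})=\tfrac12(\e_g-\tau_g).
\]
These are odd half-periods, while $\Theta(0)>0$ because $\tau$ is purely imaginary. So $\Theta(\ab(p))$ has the zero divisor $a_3+a_5+\dots+a_{2g+1}$, and $\mathcal K\equiv\sum_{k=1}^g\ab(a_{2k+1})$. Therefore
\begin{equation}\label{W0}
\ab(D_0)+\mathcal K\equiv\ab(a_3)+\ab(a_{2g+1})\equiv W_0 .
\end{equation}

\end{document}
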